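\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOtilde}{\tilde{\cO}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\blcp}{\mathsf{blcp}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\heavy}{\mathsf{heavy}}
\newcommand{\deep}{\mathsf{deep}}

\title{Deterministic Dynamic Longest Common Substring\\ in $\log^{3+o(1)} n$ Worst-Case Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic longest common substring problem, two strings of length at most $n$ are modified by insertions, deletions, and substitutions of letters, and a longest string occurring in both must be reported after every modification. The fastest known solution, by Charalampopoulos, Gawrychowski, and Pokorski, is randomized and takes $\cO(\log^7 n)$ amortized time per edit with high probability. We give a deterministic solution that takes $\cO(\log^3 n\,(\log^* n)^2)$ time per edit in the worst case and uses $\cO(n\log n\log^* n)$ space. Like the earlier solution, it anchors common substrings by means of a locally consistent parsing. The main new ingredients are a structure for finding a best pair of anchors whose recomputation can be postponed, and a rule that decides how much to postpone at each length scale. Under this rule, the recomputation costs of the different scales form a telescoping sum.
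\end{abstract}

\section{Introduction}

Finding a longest common substring (LCS) is among the oldest applications of suffix trees. They solve the problem in linear time over constant alphabets~\cite{Weiner} and over polynomially bounded integer alphabets~\cite{Farach}. For small alphabets, word-level parallelism gives sublinear time~\cite{CKPR}. This paper concerns the version in which both strings change.

\begin{framed}
\noindent\textbf{Problem:} \textsc{Fully Dynamic LCS}

\noindent\textbf{Input:} Two strings $S$ and $T$, whose lengths never exceed $n$.

\noindent\textbf{Update:} An \emph{edit}: insert, delete, or substitute one letter in $S$ or in $T$.

\noindent\textbf{Query:} Return the length of an LCS and the position of one occurrence in each string.
\end{framed}

The basic operations on dynamic strings are well understood. Mehlhorn, Sundar, and Uhrig~\cite{MSU} supported equality tests in deterministic polylogarithmic time. Gawrychowski, Karczmarz, Kociumaka, \L\k{a}cki, and Sankowski~\cite{GKKLS} obtained optimal randomized bounds, also for longest common prefix queries. Kempa and Kociumaka~\cite{KK} developed a deterministic parsing for their dynamic suffix array, and Albert~\cite{Albert} recently adapted it to the parallel setting. A longest common prefix query compares two given places, whereas the LCS problem asks for the best of all pairs of places.

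The study of LCS under edits began with the case of a single edit~\cite{ACIPR}. Amir, Charalampopoulos, Pissis, and Radoszewski~\cite{ACPR} then solved the fully dynamic problem in $\cOtilde(n^{2/3})$ time per edit. Charalampopoulos, Gawrychowski, and Pokorski~\cite{CGP} reduced this to polylogarithmic time. The full version of their paper gives a Las Vegas algorithm with $\cO(\log^7 n)$ amortized update time with high probability, which is, to our knowledge, the best bound so far. They also proved that structures of polynomial size need $\Omega(\log n/\log\log n)$ time per edit. When one string is static, they reached $\cO(\log n/\log\log n)$ amortized time using heaviest induced ancestor queries~\cite{GGN,CDGP}.

For two dynamic strings, this leaves a gap of about six logarithmic factors, and the question whether randomization and amortization are needed. We show that neither is needed, and we lower the exponent from $7$ to $3+o(1)$; see Table~\ref{tab:results}. We do not improve the lower bound.

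\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Update time} & \textbf{Type} & \textbf{Space} & \\
\hline
$\Omega(\log n/\log\log n)$ & even Las Vegas, amortized & $n^{\cO(1)}$ & \cite{CGP}\\
\hline
$\cO(\log^7 n)$ & Las Vegas, amortized & $\cOtilde(n)$ & \cite{CGP}\\
$\cO(\log^3 n\,(\log^* n)^2)$ & deterministic, worst-case & $\cO(n\log n\log^* n)$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Bounds for the fully dynamic LCS problem.}\label{tab:results}
\end{table}

\paragraph{Techniques and roadmap.}
We keep the outer framework of~\cite{CGP}. Some positions of $S$ and $T$ are chosen as anchors, and we look for an anchor in each string such that the match extending from them in both directions is longest. The static form of this task appears in~\cite{CCIKPRRW}. The following outline ignores $\log^* n$ factors.

Section~\ref{sec:parsing} describes a deterministic parsing in which long blocks wait before being merged. It is a variant of known constructions~\cite{MSU,BGP,KK}, and we prove the properties we use. In Section~\ref{sec:anchors}, we derive from it one \emph{tier} of anchors for each length scale. An edit affects $\cO(1)$ anchors per tier, hence $\cO(\log n)$ overall, compared with $\cO(\log^2 n)$ in~\cite{CGP}. As in~\cite{CGP,CKPR}, periodic fragments receive anchors only near their ends.

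In Section~\ref{sec:groups}, we replace the text to the right of an anchor by a single number, at the price of placing the anchor in $\cO(\log n)$ \emph{groups}. This step plays the role of the primary tree of a worst-case range tree~\cite{WL}. Within a group, the candidate pairs are distributed among the \emph{cells} of a hierarchy. The hierarchy is a one-dimensional version of the deterministic skip quadtree of Eppstein, Goodrich, and Sun~\cite{EGS}, and is also related to topology trees~\cite{Frederickson}. We show in Section~\ref{sec:cells} that it can be updated in $\cO(\log n)$ time and that the best pair of any one cell can be found on demand in $\cO(\log n)$ time.

An edit may invalidate $\cO(\log^3 n)$ cells, so recomputing all of them would take $\cO(\log^4 n)$ time. The last factor is saved in Section~\ref{sec:schedule}, where we show that $\cO(\log^2 n)$ recomputations per edit are enough.

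\section{Preliminaries}

The \emph{positions} of a string $W$ are the integers $0,\ldots,|W|$, which we think of as lying between letters. The fragment between positions $s$ and $t$ is denoted by $W[s\dd t)$, and the reverse of $W$ by $W^R$. A string has \emph{period} $\pi$ if any two of its letters at distance $\pi$ are equal. We write $\lcp(U,V)$ for the length of the longest common prefix of $U$ and $V$.

We use the word RAM with words of $\Omega(\log n)$ bits and measure space in words. Letters are integers of $\cO(\log n)$ bits, the bound $n$ is known in advance, and logarithms are binary. From now on, all time bounds are deterministic and worst-case. Apart from balanced search trees, we rely on the following results.

\begin{lemma}\label{lem:tools}
The following structures exist and use space linear in their size $m$.
\begin{enumerate}[(a)]
\item A list supporting insertion next to a given element and comparison of the order of two elements, in $\cO(1)$ time~\cite{DS}.
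\item A rooted tree supporting insertion of a leaf, subdivision of an edge, and lowest common ancestor queries, in $\cO(1)$ time~\cite{CH}.
\item A sorted list supporting searches in $\cO(\log m)$ time, and insertions and deletions at a known place in $\cO(1)$ time~\cite{LO,BLMTT}.
\end{enumerate}
\end{lemma}

We use (c) as a priority queue. Inserting an element or finding the maximum takes $\cO(\log m)$ time, and deleting an element given by a pointer takes $\cO(1)$ time.

\begin{lemma}[Deterministic coin tossing~\cite{CV,GPS}]\label{lem:cv}
There is $r=\cO(\log^* n)$ for which the following holds. Any sequence of $\cO(\log n)$-bit integers in which neighbors differ can be labeled with numbers from $\{1,\ldots,6\}$ so that neighbors get different labels. The label of an element is a fixed function of that element and its at most $r$ immediate predecessors, computable in $\cO(r^2)$ time.
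\end{lemma}

We fix $g=r+12=\cO(\log^* n)$ for the rest of the paper.

We store strings in insertion-only \emph{dictionaries}. Each insertion creates a new entry, even if an equal string is present. The \emph{key} of an entry $U$ is an infinite binary string: we append to $U$ a fresh letter from outside the alphabet, encode each letter with $w=\cO(\log n)$ bits, and pad with zeros. Keys of different entries are different. Writing $\blcp$ for the length of the longest common prefix of binary strings, two entries $U,U'$ with keys $z\ne z'$ satisfy
\[
\lcp(U,U')=\lfloor \blcp(z,z')/w\rfloor .
\]
Structures like the next one are known; see, e.g.,~\cite{AFGKLL}.

\begin{lemma}\label{lem:dictionary}
Suppose that strings are given by constant-size handles, and that the $\lcp$ of two strings and the letters following it can be found in time $t$. Then a dictionary with $n^{\cO(1)}$ entries supports insertions in $\cO(t\log n)$ time, and returns the order and the $\blcp$ of two keys in $\cO(1)$ time. It uses $\cO(1)$ space per entry.
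\end{lemma}
\begin{proof}
We keep the keys sorted in a balanced tree and in the list of Lemma~\ref{lem:tools}(a). We also keep their compacted binary trie, below a dummy root, in the structure of Lemma~\ref{lem:tools}(b). Each branching node stores the length of the prefix it represents. This answers the queries.

A new key is located with $\cO(\log n)$ comparisons. Let $z$ be a neighbor with which it shares the most bits, say $d$. The keys sharing more than $d$ bits with $z$ form an interval, whose ends we find by binary search with constant-time queries. We subdivide the edge above their lowest common ancestor at depth $d$ and attach the new leaf there.
\end{proof}

A prefix of a key is represented by the key and a length. The $\blcp$ of two such prefixes is then also available in constant time.

\section{Fully Dynamic LCS}

The rest of the paper proves the following theorem.

\begin{theorem}\label{thm:main}
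An LCS of two initially empty strings, each of length at most $n$, can be maintained deterministically in $\cO(\log^3 n\,(\log^* n)^2)$ worst-case time per edit. The structure uses $\cO(n\log n\log^* n)$ space, after an $\cOtilde(n)$-time preprocessing that depends only on $n$.
\end{theorem}

Let us first explain informally why work can be postponed. Tier $k$ is responsible for common substrings of length about $2^k$, and it is irrelevant while a much longer common substring exists. We will define a number $\nu_k$ that measures how many matches there are in tiers $k$ and above, and that changes slowly under edits. If $\nu_{k+2}$ is large, then many edits must pass before tier $k$ matters, so this tier can afford a backlog of $\nu_{k+2}$ outdated cells at each height of its hierarchies. It has only $\cO(\nu_k/2^h)$ relevant cells of height $h$. Hence only about $1+\log(\nu_k/\nu_{k+2})$ heights need any attention, and these numbers add up to $\cO(\log n)$ over all tiers.

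We assume for now that only $\cO(n)$ edits are made in total. Thus $n^{\cO(1)}$ objects are ever created, and each has an identifier of $\cO(\log n)$ bits. The assumption is removed at the end of Section~\ref{sec:schedule}.

\subsection{Locally Consistent Parsing}\label{sec:parsing}

Let
\[
H=4\lceil\log n\rceil,\qquad \ell_j=2^{\lfloor j/4\rfloor},\qquad \alpha_j=g\sum_{i<j}\ell_i .
\]
Then $\alpha_0=0$, $\alpha_H>n$, and $g\ell_j\le\alpha_{j+1}\le 8g\ell_j$.

At each \emph{level} $j=0,\ldots,H$, a string $W$ is partitioned into \emph{blocks}, each carrying a \emph{symbol}. The endpoints of the blocks are the \emph{level-$j$ boundaries}. At level $0$, every letter is a block and is its own symbol.

Step $j$ produces level $j+1$ from level $j$. Call a level-$j$ block \emph{short} if its length is at most $\ell_j$, and \emph{long} otherwise. Long blocks are not merged. Each maximal sequence of consecutive short blocks is treated as follows.
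\begin{itemize}
\item If $j$ is even, we merge every maximal run of blocks with equal symbols.
\item If $j$ is odd, we label the symbols using Lemma~\ref{lem:cv}. We cut before every block that has two neighbors in the sequence, both with larger labels, and merge each resulting piece.
\end{itemize}
Each block of level $j+1$ consists of one or more level-$j$ blocks, its \emph{children}. Its symbol is a name for the number $j+1$ together with the sequence of symbols of its children. Names are issued on demand from one table, shared by $S$ and $T$, and are never withdrawn. In particular, blocks with equal symbols are equal strings.

Lemma~\ref{lem:cv} does apply in an odd step $j$. Since $\ell_j=\ell_{j-1}$, two adjacent short blocks with equal symbols would have been part of one run in step $j-1$. Also, the labels in a piece first increase and then decrease, so an odd step merges at most $11$ blocks at a time. Thus every sequence of children has a run-length encoding of constant size.

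\begin{lemma}\label{lem:sparse}
A closed interval of length $x$ contains at most $12x/\ell_j+15$ level-$j$ boundaries.
\end{lemma}
\begin{proof}
Let $N_j$ be their number; it does not increase with $j$. A boundary that survives an odd step $j$ is an endpoint of $W$, an endpoint of a long block, or a cut. At most $x/\ell_j+2$ long blocks meet the interval. The level-$j$ boundary following a cut does not survive, so the interval contains at most $(N_j+1)/2$ cuts. Hence $N_{j+1}\le N_j/2+2x/\ell_j+7$ for odd $j$, and
\[
N_{4i+4}\le N_{4i}/4+3x/2^i+11 .
\]
As $N_0\le x+1$, induction gives $N_{4i}\le 12x/2^i+15$.
\end{proof}

When an occurrence of a string starts at position $s$, we call position $s+d$ its \emph{offset} $d$.

\begin{lemma}\label{lem:consistent}
Consider two occurrences of a string of length $x$, in the same string or in different strings. Within the range of offsets $[\alpha_j,x-\alpha_j]$, they have the same level-$j$ boundaries, and corresponding blocks contained in this range have the same symbols. If both occurrences are prefixes, the range can be extended to start at $0$. If both are suffixes, it can be extended to end at $x$.
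\end{lemma}
\begin{proof}
We use induction on $j$; level $0$ is clear. Let $d\in[\alpha_{j+1},x-\alpha_{j+1}]$ be a level-$j$ boundary. To decide whether it survives, it suffices to inspect at most $r+2$ blocks on each side, stopping at the first long block. A block is recognized as long by the absence of another boundary within distance $\ell_j$ of its near end, and its symbol is not used. So the decision depends only on boundaries and short blocks within distance $(r+2)\ell_j<g\ell_j$ of $d$. These lie strictly inside both occurrences and agree by induction. A block of level $j+1$ contained in the range therefore has the same children in both occurrences, and hence the same symbol. For prefixes or suffixes, the inspection may reach the end of the string, but then it does so in both occurrences.
\end{proof}

Each symbol stores its length and the encoded sequence of its children. By Lemma~\ref{lem:sparse}, level $H$ has $\cO(1)$ blocks. We call the list of their symbols a \emph{version} of the string. A version still describes the same string after later edits.

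\begin{lemma}\label{lem:parsing}
The parsings of $S$ and $T$ can be maintained in $\cO(g\log^2 n)$ time per edit, with $\cO(g\log n)$ new symbols per edit. Given two positions in any two versions, the length of the match extending from them to the right, and the letters that follow it, can be found in $\cO(g\log n)$ time. The same holds to the left.
\end{lemma}
\begin{proof}
We store the blocks of each level in a balanced tree augmented with lengths, and the table of names in another balanced tree. Suppose that an edit preserves the prefix $U$ before it and the suffix $V$ after it. By Lemma~\ref{lem:consistent}, level $j$ does not change within the first $|U|-\alpha_j$ and the last $|V|-\alpha_j$ letters. By Lemma~\ref{lem:sparse}, only $\cO(g)$ blocks are not contained in these parts.

We update the levels from the bottom up. To obtain level $j+1$, we decide which of the $\cO(g)$ level-$j$ boundaries within distance $\alpha_{j+1}+1$ of the edit survive. This requires $\cO(g)$ nearby blocks. We then name the $\cO(g)$ affected blocks. In an even step, the first child and the length of a block determine all its children, so long runs are not scanned. The cost per level is $\cO(g\log n+g^3)=\cO(g\log n)$.

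For a query, we represent the unread part of each string by a stack of blocks, where a run of equal siblings forms one entry. Initially, the stack holds the first letter to be read and the right siblings of the blocks containing it. (The level-$H$ blocks count as siblings.) These are $\cO(\log n)$ entries, found by descending from the version. If the two top entries have the same symbol, we remove as many copies as both contain. Otherwise, we \emph{expand} the top block of higher level, breaking ties arbitrarily, by replacing it with its children. We stop when a stack is empty or the top blocks are different letters. Every removal deletes an entry and every expansion adds $\cO(1)$ entries, so it remains to count expansions.

Let $x$ be the length of the match. Call a block of level $j\ge1$ \emph{inner} if it lies within the offsets $[\alpha_j,x-\alpha_j]$. Suppose that some inner block is expanded, and let $F$ be the first one. By Lemma~\ref{lem:consistent}, the other string has an inner block $F'$ with the same offsets and symbol. The top block of the other stack starts at the same offset as $F$, has level at most $j$, and has a different symbol. It is therefore a proper descendant of $F'$. But every proper ancestor of a stacked block has been expanded or contains the first letter. The former is impossible by the choice of $F$, and the latter because $\alpha_j>0$.

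Thus every expanded block starts at an offset in $[0,x]$ and is not inner. By Lemma~\ref{lem:sparse}, there are $\cO(g)$ such blocks per level. Queries to the left are symmetric.
\end{proof}

\subsection{Anchoring the LCS}\label{sec:anchors}

There is one \emph{tier} for each $k=0,\ldots,\lfloor\log n\rfloor$. Fix $k$, let $\tau=2^k$, and let $J$ be the largest level with $\alpha_J\le\tau/4$. Then $J<H$ and $\tau<4\alpha_{J+1}=\cO(g\ell_J)$.

A level-$J$ block $F$ is \emph{big} if $|F|>\tau$. Its \emph{birth step} is the step $j<J$ in which it was formed from two or more blocks. Since $|F|>4\alpha_{j+1}>11\ell_j$, this step is even. Hence $F$ has a period $\pi\le\ell_j$, and the level-$j$ boundaries in $F$ are spaced exactly $\pi$ apart. The \emph{fringe} of $F$ consists of those that are within distance $2\alpha_{j+1}$ of an endpoint of $F$.

\begin{definition}
A position of $W$ is \emph{marked} if it is a level-$J$ boundary or lies in the fringe of a big block. A position $t\le|W|-\tau$ is an \emph{anchor} of tier $k$ if $t$ or $t+\tau$ is marked. The \emph{context} of this anchor is the pair $(P,Q)$, where
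\[
P=W[t\dd\min(t+4\tau,|W|))\qquad\text{and}\qquad Q=W[\max(t-4\tau,0)\dd t)^R .
\]
Contexts from $S$ are \emph{red}, and contexts from $T$ are \emph{blue}.
\end{definition}

A red context $(P,Q)$ and a blue context $(P',Q')$ always give a common substring of length $\lcp(P,P')+\lcp(Q,Q')$. We represent each of these strings by a version and two positions.

\begin{lemma}\label{lem:contexts}
Tier $k$ has $\cO(gn/2^k)$ contexts. An edit deletes and inserts $\cO(g)$ of them, and these can be found in $\cO(g\log n)$ time. The current position of an anchor can be retrieved in $\cO(\log n)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sparse}, an interval of length $\cO(\tau)$ contains $\cO(g)$ level-$J$ boundaries, and every fringe has $\cO(g)$ elements. Such an interval meets $\cO(1)$ big blocks, so it contains $\cO(g)$ anchors. They can be listed in $\cO(g\log n)$ time from the trees that store the levels.

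Whether a position is marked depends only on the boundaries of levels at most $J$ within distance $2\tau$ of it. Indeed, a fringe element is within distance $\tau/2$ of an endpoint of its block. The $\tau$ positions next to that endpoint show whether the block is big. If it is, its birth step is the highest level with a boundary among them.

Being an anchor thus depends on boundaries within distance $3\tau$. By Lemma~\ref{lem:consistent}, an edit changes neither the status nor the context of a position at distance more than $4\tau+1$ from it. We delete all closer anchors and list them anew. The anchors of each string are kept in a balanced tree that stores the distances between neighbors, which handles the shifting of positions.
\end{proof}

The next lemma shows that the anchors capture an LCS.

\begin{lemma}\label{lem:anchored}
Let $L\ge1$ be the length of an LCS, and let $k\ge 0$ be the least integer with $L<2^{k+2}$. Then tier $k$ has a red context $(P,Q)$ and a blue context $(P',Q')$ such that
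\[
\lcp(P,P')\ge 2^k\qquad\text{and}\qquad \lcp(P,P')+\lcp(Q,Q')=L .
\]
\end{lemma}
\begin{proof}
Let $X$ be an LCS, and measure offsets from its \emph{leftmost} occurrences in $S$ and in $T$. Since $L<4\tau$, it suffices to find an offset in $[0,L-\tau]$ that is an anchor in both strings. If $k=0$, then $J=0$ and offset $0$ works. So assume that $k\ge 1$, and hence $L\ge2\tau$. It is now enough to find an offset $d\in[0,L]$ that is marked in both strings, because one of $d$ and $d-\tau$ lies in $[0,L-\tau]$.

Let $\alpha=\alpha_J$ and $I=[\alpha,L-\alpha]$; this interval has length at least $3\tau/2$. By Lemma~\ref{lem:consistent}, the two occurrences have the same boundaries in $I$ at all levels up to $J$. If $I$ contains a level-$J$ boundary, we are done.

Otherwise, $I$ lies strictly inside a big block $F$ of $S$ and a big block $F'$ of $T$. Let their offsets be $[f,e]$ and $[f',e']$; these may extend outside $[0,L]$. For each block, the birth step is the highest level with a boundary in $I$, and $I$ contains at least two boundaries of that level. Therefore $F$ and $F'$ have the same birth step $j$ and the same spacing $\pi$, and $f,f',e,e'$ are all congruent modulo $\pi$. Put $\beta=\alpha_{j+1}$, so that $2\pi\le\beta\le\alpha$.

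We claim that
\begin{equation}\label{eq:side}
\min(f,f')>-\pi\qquad\text{or}\qquad\max(e,e')<L+\pi .
\end{equation}
If $X[\alpha\dd L)$ does not have period $\pi$, then neither block contains it, so $e,e'<L$. Suppose that it has period $\pi$ and that $f\le-\pi$. Then the fragments of $S$ with offsets $[-\pi,L-\alpha]$ and $[\alpha,L]$ both have period $\pi$, and they overlap in at least $\pi$ letters. Their union has period $\pi$, so $X$ also occurs at offset $-\pi$. This contradicts the choice of the leftmost occurrence. The same argument applies to $f'$, which proves~\eqref{eq:side}.

The two alternatives in~\eqref{eq:side} are handled symmetrically, as are the two strings, so let $f\ge f'>-\pi$.

\emph{Case 1: $f\ge\beta$.} Then $f\in[\beta,L-\beta]$ is a boundary of level $j+1$ in $S$, and by Lemma~\ref{lem:consistent} also in $T$. Since $F'$ is a block of level $j+1$ and $f'\le f<e'$, we get $f=f'$. Thus $d=f$ is a level-$J$ boundary in both strings.

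\emph{Case 2: $f<\beta$.} Take $d=f+\pi$. Then $0<d<2\beta\le\tau/2<L-\alpha$, so $d$ lies in both blocks. It is a level-$j$ boundary in both by the congruence above. Moreover, $d-f\le d-f'<\beta+2\pi\le2\beta$, so $d$ belongs to both fringes.
\end{proof}

\subsection{A Problem on Weighted Bicolored Strings}\label{sec:groups}

Whenever a context $(P,Q)$ is created, we insert $P$ into one dictionary and $Q$ into another. By Lemmas~\ref{lem:dictionary} and~\ref{lem:parsing}, this takes $\cO(g\log^2 n)$ time. All comparisons from here on take constant time.

We next replace the string $P$ by a number. A \emph{point} $p$ has a color, an integer weight $\wt(p)$, and a dictionary entry $Q_p$. For two points, let
\[
\score(p,q)=\min(\wt(p),\wt(q))+\lcp(Q_p,Q_q).
\]

\begin{framed}
\noindent\textbf{Problem:} \textsc{Best Weighted Pair}

\noindent\textbf{Input:} A set of red and blue points with distinct dictionary entries, called a \emph{group}.

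\noindent\textbf{Update:} Insert or delete a point.

\noindent\textbf{Query:} Return a red--blue pair of maximum score.
\end{framed}

A point \emph{represents} a context $(P,Q)$ if it has the same color and its entry is $Q$.

\begin{lemma}\label{lem:groups}
For each tier $k$, we can maintain a collection of groups, whose points represent current contexts of the tier, with the following properties. Let $(P,Q)$ be a red context and $(P',Q')$ a blue one.
\begin{enumerate}[(a)]
\item If they are represented by points $p,q$ of one group, then $\lcp(P,P')\ge2^k$ and $\score(p,q)\le\lcp(P,P')+\lcp(Q,Q')$.
\item If $\lcp(P,P')\ge2^k$, then they are represented in some group by points $p,q$ with $\score(p,q)=\lcp(P,P')+\lcp(Q,Q')$.
\end{enumerate}
Each context is represented in $\cO(\log n)$ groups. Inserting or deleting a context causes $\cO(\log n)$ group updates, which can be determined in $\cO(\log^2 n)$ time.
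\end{lemma}
\begin{proof}
We keep a list, sorted by key, of the entries $P$ of all contexts that have ever belonged to the tier. Distances below are differences of ranks in this list. Some entries serve as \emph{pivots}. A pivot $Z$ has a \emph{radius}, and its \emph{window} consists of the entries within that distance of it. The group of $Z$ has a point of weight $\lcp(P,Z)$ for each current context $(P,Q)$ such that $P$ is in the window and $\lcp(P,Z)\ge2^k$.

We always have $\min(\lcp(P,Z),\lcp(P',Z))\le\lcp(P,P')$, which gives (a). Equality holds when $Z$ lies weakly between $P$ and $P'$. For (b), it therefore suffices that any two entries have a pivot weakly between them whose window contains both.

First, every entry is a pivot of radius $8$. In addition, we keep a separate set of pivots for each of $\cO(\log n)$ \emph{scales} $i=0,1,\ldots$. The pivots of scale $i$ divide the other entries into \emph{gaps}; initially there is one empty gap. When an entry is inserted into a gap, we do the following.
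\begin{enumerate}
\item We add $16$ to the radius of each pivot bounding the gap, unless that radius is already $2^{i+4}$. A pivot with this radius is called \emph{full}.
\item If the gap now has $2^{i+1}+1$ entries, its middle entry becomes a pivot of radius $0$.
\end{enumerate}
A gap created by a split starts with $2^i$ entries and receives more than $2^i$ insertions before it splits. So the pivots next to a new pivot are full, and of any two consecutive pivots at least one is full.

Consider two entries at distance $D$. If $D<8$, a pivot of radius $8$ serves them. Otherwise, choose $i$ with $2^{i+3}\le D<2^{i+4}$. Gaps of scale $i$ have at most $2^{i+1}$ entries, so two consecutive pivots lie weakly between our entries. One of them is full, and its window contains both. This proves (b).

Pivots of scale $i$ are more than $2^i$ apart. Hence only $\cO(1)$ of them are within distance $2^{i+4}$ of a given entry, and only their windows can contain it. Inserting an entry changes only these windows, each by $\cO(1)$ entries. Deleting a context leaves the list unchanged and removes $\cO(1)$ points per scale. The same bounds hold for the pivots of radius $8$ chosen first.

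We store the list in a balanced tree with subtree sizes. Each node also has an $\cO(\log n)$-bit mask of the scales that have a pivot in its subtree. Finding a rank, an entry of a given rank, or the next pivot of a given scale then takes $\cO(\log n)$ time. We need $\cO(1)$ such operations per scale.
\end{proof}

We will not keep the best pair of every group up to date. The following lemma, proved in Section~\ref{sec:cells}, divides its computation into independent tasks that can be done at any later time.

\begin{lemma}\label{lem:cells}
For a group of $n^{\cO(1)}$ points, we can maintain in linear space one \emph{hierarchy} of \emph{cells} for each color present. The hierarchy of a color with $m$ points has the following properties.
\begin{enumerate}[(a)]
\item Every cell has an integer \emph{height} $h\in[0,\log m]$, and at most $2m/2^h$ cells have height $h$.
\item Every red--blue pair of the group is \emph{assigned} to exactly one cell of the hierarchy.
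\item A cell can be \emph{evaluated} in $\cO(\log n)$ time. This returns an assigned pair of maximum score, or reports that there is none.
\item Inserting or deleting a point of either color takes $\cO(\log n)$ time. The update reports $\cO(1)$ cells of each height, among them all cells that were created or destroyed or whose assigned pairs changed.
\end{enumerate}
\end{lemma}

Either hierarchy alone determines the best pair. We keep both so that we can rely on the one belonging to the less frequent color.

\subsection{Postponing Evaluations}\label{sec:schedule}

A cell is \emph{dirty} from the moment an update reports it until its next evaluation, and \emph{clean} otherwise. One global priority queue holds the results of all clean cells, ordered by score. When a cell becomes dirty or is destroyed, its result is removed in $\cO(1)$ time by Lemma~\ref{lem:tools}(c). So the queue only holds pairs of current points, and a group update still takes $\cO(\log n)$ time.

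For a group $G$ with $r_G$ red and $b_G$ blue points, let $\mu(G)=\min(r_G,b_G)$. Define
\[
\mu_k=\sum_{G\text{ in tier }k}\mu(G)\qquad\text{and}\qquad \nu_k=\max_{j\ge k}\mu_j ,
\]
where both are $0$ beyond the last tier. By Lemmas~\ref{lem:contexts} and~\ref{lem:groups}, an edit causes at most $u=\cO(g\log n)$ group updates in each tier. It therefore changes each $\mu_k$, and each $\nu_k$, by at most $u$.

Consider a hierarchy whose own color has $m$ points, in a group with $m'$ points of the other color. If it has $d$ dirty cells of height $h$, its \emph{debt} at this height is
\[
\max\bigl(0,\ d-4\max(0,m-m')\bigr).
\]
The subtracted term excuses the more frequent color. It does so gradually, so that debts do not jump when the majority changes. Let $D_{k,h}$ be the total debt at height $h$ of all hierarchies in tier $k$.

\begin{lemma}\label{lem:debt}
We always have $D_{k,h}\le 8\mu_k/2^h$. The group updates caused by one edit increase $D_{k,h}$ by $\cO(u)$.
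\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cells}(a), $d\le2m/2^h$. If $m\ge2m'$, then $4(m-m')\ge2m\ge d$ and the debt is zero. Otherwise $m\le2\min(m,m')$, so the debt is at most $4\min(m,m')/2^h$. Summing over the two hierarchies of each group gives the first claim. A group update affects two hierarchies. In each, it increases $d$ by $\cO(1)$ and changes $m-m'$ by one, which gives the second claim.
\end{proof}

After carrying out all group updates caused by an edit, we recompute the numbers $\nu_k$ and apply the following rule to every tier $k$ and height $h$.
\begin{quote}
While $D_{k,h}>\nu_{k+2}$, take a hierarchy in tier $k$ with positive debt at height $h$, and evaluate one of its dirty cells of that height.
\end{quote}
Each evaluation lowers $D_{k,h}$ by exactly one. Thus $D_{k,h}\le\nu_{k+2}$ holds between edits.

To implement the rule, each hierarchy has one record per height, holding the list and the number of its dirty cells. For each $(k,h)$, we store $D_{k,h}$ and a doubly linked list of the records with positive debt. Maintaining these and the numbers $\mu_k$ takes $\cO(\log n)$ time per group update and $\cO(1)$ time per evaluation.

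\begin{lemma}\label{lem:correct}
Let $L$ be the length of an LCS. After the rule is applied, the queue is empty if $L=0$, and otherwise its maximum score is $L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:groups}(a), no score in the queue exceeds $L$, and $\mu_j>0$ implies $L\ge2^j$. In particular, if $L=0$, no group has both colors and the queue is empty.

Let $L\ge1$, and take $k$ from Lemma~\ref{lem:anchored}. By that lemma and Lemma~\ref{lem:groups}(b), some group in tier $k$ has a red--blue pair of score $L$. Since $L<2^{k+2}$, we have $\nu_{k+2}=0$, so all debts in tier $k$ are zero. In our group, take a hierarchy with $m\le m'$. Its debts equal its numbers of dirty cells, so all its cells are clean. The cell to which the pair is assigned therefore has a result of score $L$ in the queue.
\end{proof}

\begin{lemma}\label{lem:telescope}
The rule performs $\cO(u\log n)$ evaluations after each edit.
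\end{lemma}
\begin{proof}
Before the edit, $D_{k,h}\le\nu_{k+2}$. The edit raises the left side by $\cO(u)$ and lowers the right side by at most $u$. So there are $\cO(u)$ evaluations for each pair $(k,h)$.

If there is at least one, then by Lemma~\ref{lem:debt} the values after the group updates satisfy
\[
\nu_{k+2}+1\le D_{k,h}\le 8\mu_k/2^h\le 8(\nu_k+1)/2^h .
\]
Since $\nu_k\ge\nu_{k+2}$, this holds for at most $4+\log\frac{\nu_k+1}{\nu_{k+2}+1}$ heights $h$. Finally,
\[
\sum_{k=0}^{\lfloor\log n\rfloor}\Bigl(4+\log\frac{\nu_k+1}{\nu_{k+2}+1}\Bigr)\le 4(\log n+1)+2\log(\nu_0+1)=\cO(\log n),
\]
because $\nu_0$ is at most the total number of points, which is $n^{\cO(1)}$.
\end{proof}

\paragraph{Wrap-up.}
We can now prove Theorem~\ref{thm:main}. An edit is processed as follows.
\begin{enumerate}
\item We update the parsing and find the $\cO(g\log n)$ deleted and inserted contexts, in $\cO(g\log^2 n)$ time (Lemmas~\ref{lem:parsing} and~\ref{lem:contexts}).
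\item We add the strings of the new contexts to the dictionaries, in $\cO(g^2\log^3 n)$ time (Lemmas~\ref{lem:dictionary} and~\ref{lem:parsing}).
\item We determine and perform $\cO(g\log^2 n)$ group updates, in $\cO(g\log^3 n)$ time (Lemmas~\ref{lem:groups} and~\ref{lem:cells}).
\item We evaluate $\cO(g\log^2 n)$ cells and insert their results into the queue, in $\cO(g\log^3 n)$ time (Lemmas~\ref{lem:cells} and~\ref{lem:telescope}).
\end{enumerate}
By Lemma~\ref{lem:correct}, the queue now gives $L$. If $L>0$, let its best pair represent contexts $(P,Q)$ and $(P',Q')$ with anchors $t$ and $t'$. Their match has length at least the score, hence exactly $L$. So an LCS starts at position $t-\lcp(Q,Q')$ of $S$ and at position $t'-\lcp(Q,Q')$ of $T$.

There are $\cO(gn)$ current contexts, so the groups occupy $\cO(gn\log n)$ space. Over $\cO(n)$ edits, we create $\cO(gn\log n)$ symbols, dictionary entries, and pivots, each of constant size. The preprocessing builds the lookup tables used by the structures of Lemma~\ref{lem:tools}.

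To allow arbitrarily many edits, we use global rebuilding with phases of $n$ edits. In each phase, a second instance starts from empty strings and holds a prefix of $S$ and a prefix of $T$. After every edit, we repeat it in the second instance if it falls within the copied prefix, and then extend each prefix by up to two letters. The uncopied part of each string shrinks with every edit until it is empty, and then stays empty. At the end of the phase, the second instance takes over and the memory of the first is released as a whole. Each instance processes $\cO(n)$ edits, and time and space grow by a constant factor.

\subsection{Hierarchies of Cells (Proof of Lemma~\ref{lem:cells})}\label{sec:cells}

Let $z_p$ be the key of $Q_p$. We say that a point $p$ lies in a set of infinite binary strings if $z_p$ does. For a finite binary string $a$, let $[a]$ be the set of all infinite binary strings with prefix $a$. It is an interval in the lexicographic order, and any two such sets are nested or disjoint.

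Let $K$ be a finite set of keys. Its \emph{tops} are the empty string and the strings $v0$ and $v1$, where $v$ ranges over the longest common prefixes of two different keys of $K$. The \emph{cell} with top $a$ consists of the infinite strings whose longest prefix among the tops is $a$. The cells partition the set of all infinite binary strings, and they are of two kinds.
\begin{itemize}
\item If $[a]$ contains at most one key of $K$, the cell is $[a]$. We call it \emph{solid}.
\item Otherwise, the cell is $[a]\setminus[b]$, where $b$ is the longest common prefix of all keys of $K$ in $[a]$. We call it \emph{hollow}. It contains no key of $K$. We keep it even if $a=b$ and it is empty.
\end{itemize}
A nonempty set $K$ has $2|K|-1$ cells. Adding a key to it creates two tops and splits the cell containing that key into three; the other cells do not change. All strings $a$ and $b$ above are prefixes of keys, so membership tests and splits take constant time.

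Now fix a color with $m\ge1$ points, and store their keys in the leaves of a 2--3 tree. Let $K_h$ be the set of leftmost keys of the subtrees of height $h$. Then $K_0\supseteq K_1\supseteq\cdots$ and $|K_h|\le m/2^h$. An interval that contains no key of $K_{h+1}$ contains at most two keys of $K_h$.

The cells of height $h$ are those of $K_h$, for $h$ up to the height of the tree. This gives Lemma~\ref{lem:cells}(a). Every top of $K_{h+1}$ is a top of $K_h$. The \emph{parent} of a cell with top $a$ is the cell of the next height whose top is the longest prefix of $a$. Each cell of positive height is partitioned by its children, and the highest cell contains all strings. A cell of height $h+1$ consists of at most two intervals free of $K_{h+1}$ and at most one key of $K_{h+1}$. It thus contains at most four keys of $K_h\setminus K_{h+1}$, and has at most nine children.

Every cell $C$ that contains points of the hierarchy's own color stores the following points of that color:
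\begin{enumerate}
\item a point $\heavy(C)$ in $C$ of maximum weight;
\item if $C=[a]\setminus[b]$ is hollow, a point $\deep(C)$ in $C$ maximizing $\wt(p)+\lfloor\blcp(z_p,b)/w\rfloor$.
\end{enumerate}
These definitions do not depend on how $C$ is subdivided.

\begin{lemma}\label{lem:maintain}
A hierarchy can be updated in $\cO(\log n)$ time when a point of its own color is inserted or deleted. At each height, $\cO(1)$ cells are created, are destroyed, or have their children changed.
\end{lemma}
\begin{proof}
We first check that the stored points of a cell can be computed in constant time. A cell of height $0$ contains at most one point. For a higher cell, $\heavy(C)$ is the heaviest of the points $\heavy(C')$ of its children. Now let $C=[a]\setminus[b]$, and let $C'$ be a nonempty child with top $a'$. As $C'$ is disjoint from $[b]$, there are two possibilities. If $[a']$ is disjoint from $[b]$, then $\blcp(\cdot,b)$ is constant on $C'$. Otherwise, $C'=[a']\setminus[b']$ with $[b]\subseteq[b']$, and $\blcp(\cdot,b)=\blcp(\cdot,b')$ on $C'$. Hence $\deep(C)$ can be chosen among the points stored in the children.

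An update of the 2--3 tree changes each $K_h$ by $\cO(1)$ keys, and these changes can be listed in $\cO(\log n)$ time. We perform first the additions, by increasing height, and then the removals, by decreasing height. Meanwhile we keep one extra height at the top, consisting of a single cell. The sets stay nested, and each differs from its old value in $\cO(1)$ keys, so every cell has $\cO(1)$ children throughout. Each key keeps a pointer to its solid cell in the highest set that contains it.

To add a key $z$ to $K_h$, we find the cell of height $h$ containing $z$. For $h=0$, we descend from the root. For $h>0$, it is the parent of the cell to which $z$ points. We split this cell into three, distribute its children, and compute the stored points of the new cells. Removing $z$ from $K_h$ reverses this. The three cells to be merged are siblings, since $z\notin K_{h+1}$, and they are found through the pointer of $z$. Adding the first key of a set or removing its last key changes no cell. Apart from the descent, each change takes $\cO(1)$ time, including the repair of pointers, and leaves the stored points of all other cells valid.

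During this restructuring, we treat the inserted or deleted key as carrying no point. A deleted point is detached beforehand, and an inserted point is attached afterwards. In both cases, we recompute the stored points from the bottom up along the cells containing its key.
\end{proof}

The next lemma lets us search the points of one color within a cell of either hierarchy.

\begin{lemma}\label{lem:query}
Let $R$ be a set of the form $[c]$ or $[c]\setminus[c']$, where $c$ and $c'$ are prefixes of keys. Among the points of a given color in $R$, we can find in $\cO(\log n)$ time
\begin{enumerate}[(a)]
\item a point of maximum weight;
\item a point $p$ maximizing $\score(p,q)$, for a given point $q$ of the other color.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the hierarchy of the given color. Say that a finite or infinite string $y$ \emph{hits} a cell if the top of that cell is the longest prefix of $y$ among the tops of that height. The cells hit by $y$ form a path from the root to height $0$.

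If a finite string $y$ does not hit a cell $C$, then $C$ is contained in $[y]$ or disjoint from it. To see this, let $a$ be the top of $C$ and take a string in $C\cap[y]$. Both $a$ and $y$ are prefixes of it, and no longer top is. If $|a|\le|y|$, then $y$ hits $C$. So $|a|>|y|$ and $C\subseteq[y]$.

We follow the paths hit by $c$, by $c'$ if present, and in (b) by $z=z_q$. The cells at their ends hold at most three points, which we examine directly. All other points lie in the $\cO(\log n)$ disjoint cells that hang off these paths. Each of these cells is contained in $R$ or disjoint from it. We discard those without points, and keep a remaining cell $C$ if $\heavy(C)$ lies in $R$. Comparing the points $\heavy(C)$ settles (a).

For (b), none of the kept cells contains $z$. Such a cell $C$, with top $a$, is of one of three types.
\begin{enumerate}
\item $z\notin[a]$. Then $\blcp(\cdot,z)$ is constant on $C$, so $\heavy(C)$ is a best point in $C$.
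\item $C=[a]\setminus[b]$, $z\in[b]$, and $\wt(\heavy(C))\le\wt(q)$. Then every $p$ in $C$ has $\score(p,q)=\wt(p)+\lfloor\blcp(z_p,b)/w\rfloor$, so $\deep(C)$ is a best point in $C$.
\item $C=[a]\setminus[b]$, $z\in[b]$, and $\wt(\heavy(C))>\wt(q)$.
\end{enumerate}
A cell of the third type is exactly the set of strings $y$ with $|a|\le\blcp(y,z)<|b|$. Disjoint cells of this type thus correspond to disjoint ranges of $\blcp(\cdot,z)$. Let $C^*$ be the one with the longest top $a^*$. The score of $\heavy(C^*)$ is at least $\wt(q)+\lfloor|a^*|/w\rfloor$, and no point in another cell of the third type exceeds this value. So we may discard the others.

We record the candidates from cells of the first two types, and repeat the procedure on the children of $C^*$ that contain points. A hollow cell of height $0$ has no points, so the process ends after $\cO(\log n)$ rounds. The first round takes $\cO(\log n)$ time, and each later round takes $\cO(1)$ time.
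\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Part (a) was shown above, and it implies the space bound. We assign each red--blue pair to the lowest cell containing both points, which gives (b).

For (c), a cell of height $0$ contains at most one point of its hierarchy's color, and one call to Lemma~\ref{lem:query}(b) finds its best partner in the cell. The pairs assigned to a higher cell are those whose points lie in different children. Consider two different children $C_1,C_2$ with tops $a_1,a_2$, where $|a_1|\le|a_2|$. A string in $[a_2]$ cannot have $a_1$ as its longest top, so $C_1$ is disjoint from $[a_2]$. Hence, for each $y\in C_1$, the value $\blcp(y,\cdot)$ is constant on $C_2$. Once we fix which color is taken from $C_2$, we may therefore take a heaviest point of that color in $C_2$. We find it with Lemma~\ref{lem:query}(a), and find its best partner in $C_1$ with Lemma~\ref{lem:query}(b). There are $\cO(1)$ choices of children and color, so the evaluation takes $\cO(\log n)$ time.

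For (d), we update the hierarchy of the point's color by Lemma~\ref{lem:maintain}. We report the cells that were created, were destroyed, or had their children changed. In both hierarchies, we also report the cells containing the point's key, which we find by descending from the root. Every other cell keeps its points and its children, and hence its assigned pairs.
\end{proof}

\end{document}
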